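\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}\def\NN{\mathbb{N}}\def\QQ{\mathbb{Q}}
\def\calO{\mathcal{O}}\def\calF{\mathcal{F}}\def\calB{\mathcal{B}}\def\calM{\mathcal{M}}
\def\scrI{\mathscr{I}}\def\Rees{\mathscr{R}}
\def\frakA{\mathfrak{A}}\def\frakM{\mathfrak{M}}
\def\bt{\mathbf{t}}\def\be{\mathbf{e}}\def\bp{\mathbf{p}}\def\bq{\mathbf{q}}
\DeclareMathOperator{\HH}{H}\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Conf}{Conf}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\rank}{rank}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
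\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{Generic flatness and the initial degrees of fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballico, Cid-Ruiz, and Singh asked whether, on some dense open set of configurations of points, the least degree of a hypersurface with multiplicity $t$ at the points is constant for every $t$. We show that the answer is negative on every smooth complex projective variety of dimension $n\ge2$, for suitable numbers of points, once the multiplicities may differ from $t$ by fixed integers between $0$ and $n$. For $k^2\ge9$ points in the plane, a difference of one suffices. For arbitrary multiplicities at $m$ points of $\PP^n$ we give a complete answer: the open set exists exactly when $(n-1)(m-n-3)<4$, and this is equivalent to the generic flatness of the local cohomology of a multi-Rees algebra. Finally, for all $n\ge2$ and $m\ge9$, a local cohomology module of the Rees algebra of $m$ generic points in $\PP^n$ has infinitely many associated primes.
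\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subset\PP^N$ be a smooth irreducible projective variety of dimension $n\ge2$. We work over $\CC$ throughout. Write $\Conf_m(Y)$ for the space of $m$-tuples $\bp=(p_1,\dots,p_m)$ of distinct points of $Y$. A vector $\bt=(t_1,\dots,t_m)\in\NN^m$ determines the ideal sheaf $\scrI_\bp^\bt=\scrI_{p_1}^{t_1}\cdots\scrI_{p_m}^{t_m}$ of a \emph{fat point scheme}, whose \emph{initial degree} is
\[
\alpha_\bt(\bp)\ =\ \min\big\{d \mid \HH^0\big(Y,\,\scrI_\bp^\bt(d)\big)\neq0\big\}.
\]
For fixed $\bt$, this function takes its largest value, which we call the \emph{generic value}, on a dense open set. Our concern is how that open set depends on $\bt$. The closest earlier work is the following.

(a) Nagata \cite{Na} bounded the generic value from below for $k^2$ points in $\PP^2$, and Evain \cite{Ev} treated $k^n$ points in $\PP^n$. Nagata's conjecture for any $m\ge10$ points in the plane was recently proved in \cite{OAI}; see also \cite{Te}. To cover all multiplicities at once, these results take the points to be very general, that is, outside a countable union of proper closed sets.

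(b) Ballico, Cid-Ruiz, and Singh \cite{BCS} related the problem to generic flatness. They proved that the local cohomology of the Rees algebra of $m\le n+2$ generic points in $\PP^n$ is generically free. For nine points in $\PP^2$, they used torsion points on a cubic to show that it is not generically flat and has infinitely many associated primes.

(c) Going back to Coble, it is known that Cremona transformations may produce infinitely many special hypersurfaces in the configuration space; see \cite{Do}. Lesieutre \cite{Le} and Pan--Shen \cite{PS} used these to make the nefness and the volume of a real divisor class jump on a dense set.

When $Y=\PP^n$ and $\Sigma$ consists of the vectors $(t,\dots,t)$, the following is \cite[Question~1.2]{BCS}.

\begin{question}\label{question}
Let $\Sigma\subset\NN^m$. Is there one dense open subset of $\Conf_m(Y)$ on which $\alpha_\bt$ is constant for every $\bt\in\Sigma$?
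\end{question}

Our first result gives a negative answer on every $Y$, for a bounded translate of the set of equal multiplicities. Given $\be\in\NN^m$, we write $t-\be=(t-e_1,\dots,t-e_m)$.

\begin{headthm}\label{thm_A}
For every sufficiently large integer $k$, setting $m=k^n\deg Y$, there is a vector $\be\in\{0,\dots,n\}^m$ with the following properties.
\begin{enumerate}[\quad\rm(a)]
\item For each $t\ge n$, the set $Z_t\subset\Conf_m(Y)$ where $\alpha_{t-\be}$ is less than its generic value is a hypersurface, possibly empty.
\item The hypersurfaces $Z_t$ have infinitely many distinct irreducible components in total. In particular, their union is dense.
\end{enumerate}
For $Y=\PP^n$ this holds for all $k\ge2$ with $(n,k)\neq(2,2)$. In this case $e_i\le n-1$ for each $i$, and the generic value of $\alpha_{t-\be}$ is $kt$.
\end{headthm}

For example, take $k^2\ge9$ points in the plane, and assign multiplicity $t$ to $\binom{k+1}{2}$ of them and $t-1$ to the rest. At very general points, no curve of degree $kt-1$ has these multiplicities, for any $t\ge2$. Yet the configurations that carry such a curve for some $t$ are dense.

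Theorem~\ref{thm_A} needs neither elliptic curves nor birational symmetries of $Y$. Its proof has two parts. In Section~\ref{sect_ci}, we find one configuration, a complete intersection, at which the interpolation matrices for all $t$ are square and invertible. In Section~\ref{sect_theta}, we move one of its points along a curve of positive genus, and detect zeros of the determinants by a theta divisor in the Jacobian. The same argument shows that generic flatness fails for $k^n$ points of \emph{equal} multiplicity in $\PP^n$, with coefficients in a fixed vector bundle; see Theorem~\ref{thm_modules}.

To state the remaining results, set $A=\CC[a_{ij}\mid 1\le i\le m,\ 0\le j\le n]$ and $R=A[x_0,\dots,x_n]$, with $\frakM=(x_0,\dots,x_n)$. As in \cite{BCS}, consider the ideals of $2\times2$ minors
\[
\frakA_i=I_2\begin{pmatrix}x_0&\cdots&x_n\\ a_{i0}&\cdots&a_{in}\end{pmatrix},
\]
and put $I=\frakA_1\cap\dots\cap\frakA_m$. Let $\Rees(I)=R[IT]$ be the Rees algebra, and $\Rees(\frakA)=R[\frakA_1T_1,\dots,\frakA_mT_m]$ the multi-Rees algebra. Our second result answers Question~\ref{question} for $Y=\PP^n$ and $\Sigma=\NN^m$.

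\begin{headthm}\label{thm_B}
For $n\ge2$ and $m\ge1$, the following are equivalent:
\begin{enumerate}[\quad\rm(a)]
\item $(n-1)(m-n-3)<4$.
\item There is a nonzero $a\in A$ such that $\HH^i_\frakM(\Rees(\frakA))\otimes_AA_a$ is $A_a$-flat for each $i$.
\item On some dense open subset of $\Conf_m(\PP^n)$, the function $h^0(\scrI_\bp^\bt(d))$ is constant for all $d$ and $\bt$.
\item On some dense open subset of $\Conf_m(\PP^n)$, the function $\alpha_\bt$ is constant for all $\bt$.
\item The set $\Ass_A\HH^2_\frakM(\Rees(\frakA))$ has only finitely many elements of height one.
\end{enumerate}
When these hold, statement {\rm(b)} also holds with $\Rees(I)$ in place of $\Rees(\frakA)$.
\end{headthm}

Condition (a) says that $m\le n+3$, or that $(n,m)$ is one of $(2,6)$, $(2,7)$, $(2,8)$, $(3,7)$, $(4,8)$. By Mukai \cite{Mu} and Castravet--Tevelev \cite{CT}, this is exactly the range in which the blow-up of $\PP^n$ at very general points has a finitely generated Cox ring. That finite generation is the input for the affirmative direction. The negative direction rests on the classical construction recalled in item (c) of the summary above.

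Huneke \cite{Hu} asked whether local cohomology modules of Noetherian rings have finitely many associated primes. Counterexamples were given in \cite{Si,Ka,SS}, and nine points in the plane give another \cite[Theorem~5.1]{BCS}. The last example extends to every dimension and every larger number of points:

\begin{headthm}\label{thm_C}
If $n\ge2$ and $m\ge9$, then $\HH^2_\frakM(\Rees(I))$ has infinitely many associated primes over each of the rings $A$, $R$, and $\Rees(I)$.
\end{headthm}

For $9\le m\le n+3$, this module is thus generically flat and still has infinitely many associated primes.

We do not settle \cite[Question~1.2]{BCS} in its original form, with exactly equal multiplicities, outside the range of Theorem~\ref{thm_B}(a).

\section{Evaluation maps and their degeneracy loci}\label{sect_eval}

Let $\calF$ be a vector bundle on $Y$, and let $\bt\in\NN^m$. The restriction maps
\[
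\ev_\bp(\calF,\bt)\colon\ \HH^0(Y,\calF)\longrightarrow\HH^0\big(Y,\,\calF/\scrI_\bp^\bt\calF\big)
\]
are the fibers of a map $\ev(\calF,\bt)$ of vector bundles on $\Conf_m(Y)$, whose target is a direct sum of bundles of principal parts. Let $\calM(\calF,\bt)$ be the cokernel. If $\HH^1(Y,\calF)=0$, then $\calM(\calF,\bt)$ is the first higher direct image of the universal ideal sheaf tensored with $\calF$, and its fiber at $\bp$ is $\HH^1(Y,\scrI_\bp^\bt\otimes\calF)$.

\begin{lemma}\label{lem_ass}
Suppose that $\ev_\bp(\calF,\bt)$ is injective for some $\bp$, but is not injective at a general point of an irreducible hypersurface $Z$. Then the generic point of $Z$ is associated to $\calM(\calF,\bt)$.
\end{lemma}

\begin{proof}
The local ring along $Z$ is a discrete valuation ring. Over it, we have an injective map of finite free modules whose reduction is not injective. The cokernel therefore has nonzero torsion.
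\end{proof}

\begin{lemma}\label{lem_dense}
Let $\{Z_j\}$ be a collection of closed subsets of $\Conf_m(Y)$, and let $T$ be a subvariety. Suppose that $T\cap\bigcup_jZ_j$ is dense in $T$, but is not all of $T$. Then the $Z_j$ have infinitely many distinct irreducible components in total. If they are hypersurfaces, their union is dense in $\Conf_m(Y)$.
\end{lemma}

\begin{proof}
With finitely many components, the union would be closed and would contain $T$. For the last assertion, a proper closed subset of an irreducible variety contains only finitely many irreducible hypersurfaces.
\end{proof}

\begin{remark}\label{rem_translate}
Suppose $Y=\PP^n$. Let $\Omega\subset\Spec A$ be the open set where the rows of $(a_{ij})$ represent distinct points. It is a torus bundle over $\Conf_m(\PP^n)$. Over $\Omega$, the ideal $\frakA^\bt=\frakA_1^{t_1}\cdots\frakA_m^{t_m}$ defines the universal fat point scheme, and $I^t$ has the same associated sheaf as $\frakA^{(t,\dots,t)}$. For a graded $R$-module $M$ one has $\HH^2_\frakM(M)_d=\HH^1(\PP^n_A,\widetilde M(d))$. Hence the restriction of $\HH^2_\frakM(\frakA^\bt)_d$ to $\Omega$ is the pullback of $\calM(\calO(d),\bt)$. Distinct associated points of the sheaves $\calM(\calO(d),\bt)$ thus give distinct associated primes in $A$, of the same codimension.
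\end{remark}

\section{Interpolation at a complete intersection}\label{sect_ci}

The following notation is in force in this section and the next. Using Serre vanishing and duality, fix $\ell\ge1$ such that
\[
\HH^i(Y,\calO(j))=0\ \text{ for $0<i<n$ and $|j|\ge\ell$},\qquad
\HH^n(Y,\calO(j))=0\ \text{ for $j\ge\ell$}.
\]
With $H$ the hyperplane class, let $k$ be an integer such that
\[
k\ge2\ell\qquad\text{and}\qquad\big(K_Y+(n-1)kH\big)\cdot H^{n-1}\ge0 .
\]
For $Y=\PP^n$ we take $\ell=1$. The conditions then say that $k\ge2$ and $(n,k)\neq(2,2)$.

Choose general sections $f_0,\dots,f_n$ of $\calO_Y(k)$. They define a finite flat morphism $f\colon Y\to\PP^n$ of degree $m=k^n\deg Y$. By Bertini's theorem,
\[
C=V(f_1,\dots,f_{n-1})\qquad\text{and}\qquad\Gamma=V(f_1,\dots,f_n)
\]
are a smooth irreducible curve and a reduced set of $m$ points. By adjunction, $C$ has positive genus. The set $\Gamma$ is the fiber of $f$ over $o=(1:0:\dots:0)$, and the functions $y_j=f_j/f_0$, for $1\le j\le n$, are local coordinates at each of its points.

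\begin{definition}
Let $\calF$ be a nonzero vector bundle on $Y$, and let $\be\in\{0,\dots,n\}^m$. The pair $(\calF,\be)$ is \emph{interpolating} if there is an ordering $\bq=(q_1,\dots,q_m)$ of $\Gamma$ such that $\ev_\bq\big(\calF(kt),\,t-\be\big)$ is bijective for every $t\ge n$.
\end{definition}

We construct such pairs by splitting $f_*\calF$, a device familiar from the theory of Ulrich sheaves \cite{ES}. Recall Horrocks' criterion \cite{Ho}: a vector bundle on $\PP^n$ is a direct sum of line bundles if all its twists have vanishing $\HH^i$ for $0<i<n$.

\begin{proposition}\label{prop_line}
There is a vector $\be$ such that $(\calO_Y(-\ell),\be)$ is interpolating. If $Y=\PP^n$, then $e_i\le n-1$ for each $i$.
\end{proposition}

\begin{proof}
Since $|jk-\ell|\ge\ell$ for every integer $j$, Horrocks' criterion gives
\begin{equation}\label{eq_split}
f_*\calO_Y(-\ell)\ \cong\ \bigoplus_{i=1}^m\calO_{\PP^n}(-1-e_i),\qquad e_1\le\dots\le e_m .
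\end{equation}
The vanishing of $\HH^0(\calO_Y(-\ell))$ gives $e_i\ge0$, and that of $\HH^n(\calO_Y(k-\ell))$ gives $e_i\le n$. If $Y=\PP^n$, then $\HH^n(\calO_Y(-1))=0$, so $e_i\le n-1$.

Let $g_i\in\HH^0\big(\calO_Y(k(e_i+1)-\ell)\big)$ be the section corresponding to the $i$-th summand. Fix $t\ge n$. Each $F\in\HH^0(\calO_Y(kt-\ell))$ has a unique expression
\[
F=\sum_{i=1}^mP_i(f_0,\dots,f_n)\,g_i,
\]
with $P_i$ a form of degree $t-e_i-1$; forms of negative degree are zero. Therefore
\[
h^0(\calO_Y(kt-\ell))=\sum_{i=1}^m\binom{t-e_i-1+n}{n}.
\]
This is the length of a fat point scheme with multiplicities $t-\be$, so it suffices to prove that the evaluation map is injective.

Put $\bar g_i=g_i/f_0^{e_i+1}$, and trivialize $\calO_Y(-\ell)$ near each point of $\Gamma$. Taking the fiber of \eqref{eq_split} at $o$ shows that the matrix $\big(\bar g_i(q)\big)_{i,\,q\in\Gamma}$ is invertible. We may therefore order $\Gamma$ so that
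\begin{equation}\label{eq_minors}
\det\big(\bar g_i(q_j)\big)_{1\le i,j\le r}\neq0\qquad\text{for }1\le r\le m .
\end{equation}
Indeed, the first $r$ rows form a matrix of rank $r$, in which the $r-1$ columns already chosen are independent and can be extended to a basis. This ordering does not depend on $t$.

Suppose that $F\neq0$ vanishes to order at least $t-e_j$ at each $q_j$. Let $s$ be the least order of vanishing at $y=0$ among the polynomials $P_i(1,y)$, and let $P_i^{(s)}$ be the homogeneous part of degree $s$ of $P_i(1,y)$. The indices $i$ with $t-e_i>s$ form an initial segment $1,\dots,r$. For $i>r$, the polynomial $P_i(1,y)$ has degree less than $s$, and is therefore zero.

For $j\le r$, the section $F/f_0^t=\sum_iP_i(1,y)\bar g_i$ vanishes to order greater than $s$ at $q_j$. Its Taylor expansion in degree $s$ gives
\[
\sum_{i=1}^r\bar g_i(q_j)\,P_i^{(s)}(y)=0\qquad\text{for }1\le j\le r .
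\]
By \eqref{eq_minors}, each $P_i^{(s)}$ is zero. This contradicts the choice of $s$.
\end{proof}

\begin{remark}
For $Y=\PP^n$, the $g_i$ give a basis of the components of $\CC[x_0,\dots,x_n]/(f_0,\dots,f_n)$ in degrees congruent to $-1$ modulo $k$. So the number of indices with $e_i=j$ is the coefficient of $z^{(j+1)k-1}$ in $(1+z+\dots+z^{k-1})^{n+1}$. For $n=2$, these numbers are $\binom{k+1}2$ and $\binom k2$.
\end{remark}

The bundle in the next statement is a twist of a standard Ulrich bundle for the Veronese embedding; see \cite{Be}.

\begin{proposition}\label{prop_ulrich}
Suppose $Y=\PP^n$. Let $\mu\colon(\PP^1)^n\to\PP^n$ be the quotient by the symmetric group, and set
\[
\calF=\mu_*\calO\big(-1,\ k-1,\ \dots,\ (n-1)k-1\big).
\]
Then $(\calF,\mathbf 0)$ is interpolating.
\end{proposition}

\begin{proof}
We have $\mu^*\calO(1)=\calO(1,\dots,1)$. By the K\"unneth formula, $\calF(jk)$ has cohomology only in degree $0$ if $j\ge1$, only in degree $n$ if $j\le-n$, and none otherwise. Thus $f_*\calF$ splits, and every summand is $\calO(-1)$. As $\scrI_\bq^{(t,\dots,t)}=\scrI_o^t\calO_Y$, the evaluation map for $\calF(kt)$ is a direct sum of copies of the bijection $\HH^0(\calO_{\PP^n}(t-1))\to\calO_{\PP^n}/\scrI_o^t$.
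\end{proof}

\section{Theta divisors and the failure of generic flatness}\label{sect_theta}

We call a sheaf \emph{acyclic} if all its cohomology groups vanish, including $\HH^0$. For line bundles, the next lemma is a form of the density of higher Weierstrass points; compare \cite{Ne}. The fact that a theta function has a zero on every complex line through the origin goes back to Ax \cite{Ax}, and we include the short argument needed here.

\begin{lemma}\label{lem_theta}
Let $V$ be a nonzero acyclic vector bundle on a smooth projective curve $C$ of genus $g\ge1$. Fix $q\in C$ and an integer $s_0$. Then the set
\[
\big\{x\in C\mid \HH^0\big(C,\,V(sq-sx)\big)\neq0\text{ for some }s\ge s_0\big\}
\]
is dense in the Euclidean topology.
\end{lemma}

\begin{proof}
Write $\Pic^0(C)=\CC^g/\Lambda$. The set
\[
\Theta=\{M\in\Pic^0(C)\mid\HH^0(V\otimes M)\neq0\}
\]
does not contain $0$. Since $\chi(V)=0$, it is the support of a divisor numerically equivalent to $\rank V$ times the Riemann theta divisor \cite[\S1.8]{Ra}. This divisor is ample. By the Appell--Humbert description of line bundles \cite[Chapters~2--4]{BL}, there are an entire function $\vartheta$ on $\CC^g$, whose zero set is the preimage of $\Theta$, and a positive definite Hermitian form $Q$, such that $\|\vartheta\|(v)=|\vartheta(v)|e^{-Q(v,v)}$ is $\Lambda$-periodic.

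We will twice use recurrence: the positive multiples of any point of $\CC^g/\Lambda$ have a subsequence that converges to $0$.

Fix $x_0\in C$ and a local coordinate $z$ centered at $x_0$. Let $\nu(z)\in\CC^g$ be a local holomorphic lift of the map $x\mapsto\calO_C(q-x)$. This map is an immersion, so $v=\nu'(0)$ is nonzero. Put $h(z)=\vartheta(zv)$, and note that $h(0)\neq0$.

We claim that $h$ has a zero. Otherwise $h=e^P$ with $P$ entire, and the boundedness of $\|\vartheta\|$ gives $\operatorname{Re}P(z)\le Q(v,v)|z|^2+O(1)$. Hence $P$ is a polynomial of degree at most two. Choose $w\neq0$ at which its quadratic term has nonpositive real part. Then
\[
\|\vartheta\|(jwv)=\exp\big(\operatorname{Re}P(jw)-j^2|w|^2Q(v,v)\big)\longrightarrow0\qquad\text{as }j\to\infty .
\]
This contradicts recurrence, since $\|\vartheta\|(0)>0$. The claim follows.

Now choose integers $s\to\infty$ and elements $\lambda_s\in\Lambda$ such that $s\nu(0)-\lambda_s\to0$. The functions $\vartheta\big(s\nu(z/s)-\lambda_s\big)$ converge to $h(z)$ uniformly on compact sets. By Hurwitz's theorem, for large $s$ in this sequence they have zeros $z_s$ lying in a fixed bounded set. The point $x_s$ with coordinate $z_s/s$ satisfies $\calO_C(sq-sx_s)\in\Theta$, and $x_s\to x_0$.
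\end{proof}

The proof below uses a Koszul complex in place of the residual exact sequence of \cite[\S5]{BCS}.

\begin{proposition}\label{prop_main}
Let $(\calF,\be)$ be an interpolating pair. For $t\ge n$, let $Z_t\subset\Conf_m(Y)$ be the zero set of the determinant of $\ev(\calF(kt),t-\be)$. Then each $Z_t$ is a hypersurface, possibly empty. For every $t_0\ge n$, the $Z_t$ with $t\ge t_0$ have infinitely many distinct irreducible components in total.
\end{proposition}

\begin{proof}
The determinant is a section of a line bundle, and is nonzero at $\bq$. This gives the first assertion. For the second, we may increase $t_0$ so that $\calF(kt)$ has no higher cohomology for $t\ge t_0$. Put $Z=\bigcup_{t\ge t_0}Z_t$, and consider the curve
\[
T=\big\{(x,q_2,\dots,q_m)\mid x\in C\setminus\{q_2,\dots,q_m\}\big\}\ \subset\ \Conf_m(Y).
\]
It contains $\bq$, which is not in $Z$. By Lemma~\ref{lem_dense}, it is enough to show that $T\cap Z$ is infinite.

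\smallskip\noindent
{\sc Step 1:} \emph{Pass to the blow-up.} Let $\bp=(x,q_2,\dots,q_m)\in T\setminus Z$. Let $\pi\colon X\to Y$ be the blow-up at $\bp$, with exceptional divisors $E_i$, and set
\[
\calB_t=\pi^*\calF(kt)\otimes\calO_X\Big(-\sum_i(t-e_i)E_i\Big).
\]
For $t\ge t_0$ the integers $t-e_i$ are nonnegative, so $\calB_t$ has the same cohomology as $\scrI_\bp^{t-\be}\otimes\calF(kt)$. The evaluation map at $\bp$ is bijective, and $\calF(kt)$ has no higher cohomology. Hence $\calB_t$ is acyclic for all $t\ge t_0$.

\smallskip\noindent
{\sc Step 2:} \emph{Restrict to the curve.} The sections $f_1,\dots,f_{n-1}$ vanish at each point of $\bp$, so they give sections of $\pi^*\calO_Y(k)\otimes\calO_X(-\sum E_i)$. Near such a point, their local equations extend to coordinates $u_1,\dots,u_n$. On the chart of $X$ where $u_n$ defines the exceptional divisor, the sections are $u_1/u_n,\dots,u_{n-1}/u_n$. On each other chart, one of them is a unit. Their zero scheme is therefore the strict transform of $C$, which we identify with $C$. The Koszul complex gives an exact sequence
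\[
0\to\calB_{t-n+1}\to\cdots\to\calB_{t-2}^{\oplus\binom{n-1}2}\to\calB_{t-1}^{\oplus(n-1)}\to\calB_t\to\calB_t|_C\to0 .
\]
By Step 1, the sheaf $\calB_t|_C$ is acyclic for $t\ge t_0+n-1$.

Set $V=\calF|_C\big(\sum e_iq_i\big)$, which does not depend on $\bp$. The section $f_n$ gives an isomorphism $\calO_C(k)\cong\calO_C(\sum q_i)$. Consequently
\begin{equation}\label{eq_restrict}
\calB_t|_C\ \cong\ V(sq_1-sx),\qquad\text{where } s=t-e_1 .
\end{equation}

\smallskip\noindent
{\sc Step 3:} \emph{Apply the theta divisor.} Taking $\bp=\bq$ in \eqref{eq_restrict} shows that $V$ is acyclic. By Lemma~\ref{lem_theta}, for infinitely many $x\in C$ the bundle $V(sq_1-sx)$ has a nonzero section for some $s\ge t_0+n$. By Step 2, the corresponding points of $T$ lie in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Apply Proposition~\ref{prop_main} to the pair $(\calO_Y(-\ell),\be)$ of Proposition~\ref{prop_line}. On the resulting hypersurface $Z_t$ we have $\alpha_{t-\be}\le kt-\ell$, while off it we have $\alpha_{t-\be}>kt-\ell$. On the other hand, $h^0(\calO_Y(kt-\ell+1))$ exceeds $h^0(\calO_Y(kt-\ell))$, which is the length of the fat point scheme. The generic value is therefore $kt-\ell+1$, and it is taken exactly on the complement of $Z_t$. Density follows from Lemma~\ref{lem_dense}. For $Y=\PP^n$, recall that $\ell=1$.
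\end{proof}

In projective space, we obtain two finitely generated modules over the ordinary Rees algebra whose local cohomology is not generically flat.

\begin{theorem}\label{thm_modules}
Let $m=k^n$, where $n,k\ge2$ and $(n,k)\neq(2,2)$. Let $M$ be either of the following $\Rees(I)$-modules:
\begin{enumerate}[\quad\rm(a)]
\item the ideal $\frakA^{n-\be}\Rees(I)$, with $\be$ as in Proposition~\ref{prop_line};
\item the module $\big(\bigoplus_j\HH^0(\calF(j))\big)\otimes_{\CC[x_0,\dots,x_n]}\Rees(I)$, with $\calF$ as in Proposition~\ref{prop_ulrich}.
\end{enumerate}
Then $\HH^2_\frakM(M)$ has infinitely many associated primes of height one in $A$. Consequently, $\HH^2_\frakM(M)\otimes_AA_a$ is not $A_a$-flat for any nonzero $a\in A$.
\end{theorem}

\begin{proof}
As in Remark~\ref{rem_translate}, the graded components of $\HH^2_\frakM(M)$ over $\Omega$ include the pullbacks of $\calM(\calO(kt-1),t-\be)$ in case (a), and of $\calM(\calF(kt),(t,\dots,t))$ in case (b), for all $t\ge n$. Proposition~\ref{prop_main} and Lemma~\ref{lem_ass} give the first assertion. A nonzero element $a$ lies in only finitely many primes of height one, so nonzero torsion remains after inverting it.
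\end{proof}

\section{Arbitrary multiplicities in projective space}\label{sect_class}

We prove the two directions of Theorem~\ref{thm_B} separately. The first uses the following case of generic freeness \cite[Lemma~8.1]{HR}: if $S'\to S$ is a homomorphism of finitely generated algebras over a Noetherian domain $A$, then its cokernel, as an $A$-module, becomes free after inverting a nonzero element of $A$.

\begin{proposition}\label{prop_finite}
Suppose $(n-1)(m-n-3)<4$. Then, after inverting a nonzero element of $A$, all the modules $\HH^i_\frakM(\Rees(\frakA))$ and $\HH^i_\frakM(\Rees(I))$ are $A$-flat.
\end{proposition}

\begin{proof}
We will invert finitely many nonzero elements of $A$ without changing notation. To begin, assume that $\Spec A\subset\Omega$ and that each $a_{i0}$ is a unit. Let $S_\bt$ be the $\frakM$-saturation of $\frakA^\bt$. Its component of degree $d$ is the kernel of $\ev(\calO(d),\bt)$ over $A$. Set
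\[
S=\bigoplus_{\bt\in\NN^m}S_\bt\,T^\bt\ \subset\ P=R[T_1,\dots,T_m].
\]

\smallskip\noindent
{\sc Step 1:} \emph{Make $S$ finitely generated.} By \cite[Theorem~1.3]{CT}, the Cox ring of the blow-up of $\PP^n$ at $m\ge n+3$ very general points is finitely generated when
\[
\frac12+\frac1{n+1}+\frac1{m-n-1}>1,
\]
and this inequality is our hypothesis. By Gordan's lemma, the subring in degrees with all $t_i\ge0$ is finitely generated as well. Setting some $t_i$ equal to zero gives the same conclusion for $m<n+3$.

Finite generation of a graded algebra is unaffected by extension of the ground field. Embed $\QQ(a_{ij})$ in $\CC$ so as to obtain a very general configuration. It follows that $S\otimes_A\operatorname{Frac}A$ is finitely generated.

Choose a finitely generated graded subalgebra $S'\subset S$ such that $S/S'$ is $A$-torsion. After localizing, $P/S'$ is free. Its torsion submodule $S/S'$ is then zero. Thus we may assume that $S$ is finitely generated and $P/S$ is free.

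\smallskip\noindent
{\sc Step 2:} \emph{Show that saturation commutes with specialization.} Since each $a_{i0}$ is a unit, $x_0$ is a nonzerodivisor on $P/S$. The cokernel of multiplication by $x_0$ is the cokernel of $S\to P/x_0P$, and we may assume that it is free. Then $x_0$ remains a nonzerodivisor on every fiber of $P/S$.

Take a closed point of $\Spec A$, with configuration $\bp$, and let $\mathfrak b$ be the image of $S_\bt$ in $\CC[x_0,\dots,x_n]$. Writing $I_{p_i}$ for the homogeneous ideal of $p_i$, we have
\[
\prod_iI_{p_i}^{t_i}\ \subset\ \mathfrak b\ \subset\ \bigcap_iI_{p_i}^{t_i}.
\]
The ideal on the right is the saturation of the one on the left. As $x_0$ is a nonzerodivisor modulo $\mathfrak b$, the second inclusion is an equality. Each $(R/S_\bt)_d$ is a finitely generated projective $A$-module, so $\ev(\calO(d),\bt)$ has constant rank on $\Spec A$. Its cokernel $\HH^2_\frakM(\frakA^\bt)_d$ is therefore flat. The same holds for $\HH^2_\frakM(I^t)$, by Remark~\ref{rem_translate}.

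\smallskip\noindent
{\sc Step 3:} \emph{Treat the other indices.} The universal fat point schemes are finite over $A$. Hence, for $i\ge3$, both $\HH^i_\frakM(\frakA^\bt)$ and $\HH^i_\frakM(I^t)$ agree with the free module $\HH^i_\frakM(R)$. For $i=0$ they vanish. Finally,
\[
\HH^1_\frakM(\Rees(\frakA))=S/\Rees(\frakA)\qquad\text{and}\qquad\HH^1_\frakM(\Rees(I))=S_\Delta/\Rees(I),
\]
where $S_\Delta=\bigoplus_tS_{(t,\dots,t)}T^t$ is finitely generated by Gordan's lemma. Generic freeness applies to both quotients.
\end{proof}

\begin{proposition}\label{prop_infinite}
Suppose $(n-1)(m-n-3)\ge4$. Then there are infinitely many irreducible hypersurfaces $Z\subset\Conf_m(\PP^n)$ with the following property: for some $d$ and $\bt$, the space $\HH^0(\scrI_\bp^\bt(d))$ is zero for general $\bp$, but nonzero for $\bp\in Z$.
\end{proposition}

\begin{proof}
The hypothesis is equivalent to $m(n-1)\ge(n+1)^2$, and it implies $m\ge n+4$. Consider the lattice
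\[
L=\Big\{(d;\bt)\in\ZZ\times\ZZ^m\ \Big|\ \sum t_i=(n+1)d\Big\},
\]
with the quadratic form $(n-1)d^2-\sum t_i^2$. For a set $J$ of $n+1$ indices, let $\rho_J\in L$ have $d=1$, with $t_i=1$ for $i\in J$ and $t_i=0$ otherwise. Its square is $-2$, and the reflection in it is
\[
s_J(d;\bt)=(d;\bt)+c\,\rho_J,\qquad\text{where } c=(n-1)d-\sum_{j\in J}t_j .
\]

\smallskip\noindent
{\sc Step 1:} \emph{Construct classes of increasing degree.} Fix $J_0$ and put $\beta_0=\rho_{J_0}$. Given $\beta_{r-1}=(d;\bt)$ with $d>0$, let $J_r$ index the $n+1$ smallest entries of $\bt$, and put $\beta_r=s_{J_r}\beta_{r-1}$. Here
\[
c\ \ge\ d\Big(n-1-\frac{(n+1)^2}m\Big)\ \ge\ 0 .
\]
If $c=0$, then the $t_i$ are all equal and $m(n-1)=(n+1)^2$. This gives $\beta_{r-1}^2=0$, whereas $\beta_{r-1}^2=-2$. So $c>0$. The $\beta_r$ are thus primitive vectors of square $-2$, with nonnegative entries and strictly increasing degrees.

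\smallskip\noindent
{\sc Step 2:} \emph{Apply Cremona transformations.} Let $\bp$ be in linear general position. Choose coordinates $(x_j)_{j\in J}$ in which the $p_j$ with $j\in J$ are the coordinate points, and the first remaining point is $(1:\dots:1)$. Inverting the coordinates of the $p_i$ with $i\notin J$ gives a configuration $\sigma_J(\bp)$. This defines a morphism on the open set of configurations in linear general position.

A form $F$ of degree $d$ has multiplicity at least $t_j$ at the $j$-th coordinate point exactly when its degree in $x_j$ is at most $d-t_j$. The substitution $F(x)\mapsto F(1/x)\prod_{j\in J} x_j^{d-t_j}$ preserves these bounds, changes the degree to $d+c$, and preserves multiplicities at corresponding points of the torus. Writing $h_\bp(d;\bt)=h^0(\scrI_\bp^\bt(d))$, we obtain
\[
h_\bp(\beta_r)=h_{\sigma_{J_r}(\bp)}(\beta_{r-1}).
\]
For $r\ge1$, let $W_r$ be the open set on which $\sigma_{J_1}\circ\dots\circ\sigma_{J_r}$ is defined. Within $W_r$, the locus $h_\bp(\beta_r)\neq0$ is the preimage of the divisor where the points indexed by $J_0$ lie on a hyperplane. Let $Z_r$ be the closure of this locus in $\Conf_m(\PP^n)$. If $W_r\not\subset Z_r$, then $Z_r$ is a hypersurface, possibly empty.

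\smallskip\noindent
{\sc Step 3:} \emph{Follow the points on an elliptic curve.} Suppose that the points of $\bp$ lie on an elliptic normal curve $C\subset\PP^n$. Define
\[
\chi_\bp\colon L\to\Pic^0(C),\qquad(d;\bt)\mapsto\calO_C(d)\big(-\textstyle\sum t_ip_i\big).
\]
Distinct points indexed by $J$ lie on a hyperplane exactly when $\chi_\bp(\rho_J)=0$. We claim that, for $\bp$ in linear general position, $\sigma_J(\bp)$ lies on another elliptic normal embedding of $C$, with homomorphism $\chi_\bp\circ s_J$.

To see this, put $\rho=\chi_\bp(\rho_J)\neq0$, and let $p'_j$ be the translate of $p_j$ by $\rho$, for $j\in J$. The divisor of $x_j$ on $C$ is $p'_j+\sum_{i\in J\setminus j}p_i$. The divisors $p_j+\sum_{i\in J\setminus j}p'_i$ are those of sections $x'_j$ of $\calO_C(1)\otimes\rho^{n-1}$. Scale these so that $x_jx'_j$ is independent of $j$. For $i,j\in J$, we have $x'_j(p'_i)\neq0$ exactly when $i=j$. The $x'_j$ therefore form a basis of sections of this line bundle of degree $n+1$. The embedding they define takes the $p'_j$ to the coordinate points, and inverts the coordinates of each $p_i$ with $i\notin J$. The new homomorphism sends $(d;\bt)$ to $\chi_\bp(d;\bt)\otimes\rho^c$, which proves the claim.

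\smallskip\noindent
{\sc Step 4:} \emph{Count the hypersurfaces.} The projection $L\to\ZZ^m$ is injective with finite cokernel. Hence the map
\[
C^m\longrightarrow\Hom(L,\Pic^0(C)),\qquad\bp\longmapsto\chi_\bp,
\]
is, up to translation, an isogeny. For very general $\bp\in C^m$, the homomorphism $\chi_\bp$ is injective. By Step 3, such a point lies in $W_r\setminus Z_r$ for all $r\ge1$. In particular, each $Z_r$ is a hypersurface, and $h_\bp(\beta_r)=0$ for general $\bp\in\Conf_m(\PP^n)$.

Let $T_r\subset C^m$ be the hypersurface $\chi_\bp(\beta_r)=0$, where $r\ge1$. Since $\beta_r$ is primitive, a very general point $\bp$ of any component of $T_r$ has $\ker\chi_\bp=\ZZ\beta_r$. This shows that the $T_r$ have no components in common, so their union is dense in $C^m$.

For $j\ge1$, the class $\beta_j$ has degree at least two, so $\ZZ\beta_j$ contains no nonzero class of degree zero or one. A tuple on $C$ with this kernel therefore consists of distinct points in linear general position. Starting from $\bp$ as above, Step 3 successively gives configurations with kernels $\ZZ\beta_{r-1},\dots,\ZZ\beta_0$. In the last one, the points indexed by $J_0$ lie on a hyperplane. Thus $\bp\in Z_r$. Lemma~\ref{lem_dense}, with $T=\Conf_m(C)$, completes the proof.
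\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Proposition~\ref{prop_finite} gives (a)$\Rightarrow$(b) and the final assertion. Assume (b). The cokernels of all the evaluation maps are locally free on $\Omega\cap\Spec A_a$, whose image in $\Conf_m(\PP^n)$ is open. This gives (c), and hence (d). Moreover, every nonzero associated prime of $\HH^2_\frakM(\Rees(\frakA))$ in $A$ contains $a$, which gives (e).

If (a) fails, the hypersurfaces of Proposition~\ref{prop_infinite} have dense union, and on each of them some $\alpha_\bt$ is below its generic value. So (d) fails. By Lemma~\ref{lem_ass} and Remark~\ref{rem_translate}, statement (e) fails too.
\end{proof}

\section{Associated primes for nine or more points}\label{sect_ass}

We place all the points on a plane cubic, as in Zariski's example \cite{Za} and in \cite[\S5]{BCS}. Let $m\ge9$, and let $C$ be a smooth cubic in the plane $x_3=\dots=x_n=0$ of $\PP^n$. For $\bp\in\Conf_m(C)$, set
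\[
\lambda_\bp=\calO_C(m)\big(-3\textstyle\sum p_i\big)\ \in\ \Pic^0(C).
\]
We abbreviate $\scrI_\bp^{(t,\dots,t)}$ to $\scrI_\bp^t$.

\begin{proposition}\label{prop_cubic}
Let $\bp\in\Conf_m(C)$. Then $\HH^1\big(\PP^n,\scrI_\bp^{3k}(mk)\big)$ is nonzero for some $k\ge1$ if and only if $\lambda_\bp$ is torsion.
\end{proposition}

\begin{proof}
Expand a form as $\sum_ux^uF_u(x_0,x_1,x_2)$, where $x^u$ runs over the monomials in $x_3,\dots,x_n$. The jets at the points $p_i$ expand in the same way, and the evaluation map respects these decompositions. Taking cokernels gives
\[
\HH^1\big(\PP^n,\scrI_\bp^{3k}(mk)\big)\ \cong\ \bigoplus_{|u|<3k}\HH^1\big(\PP^2,\scrI_\bp^{3k-|u|}(mk-|u|)\big).
\]
Let $X$ be the blow-up of the plane at $\bp$. Write $H$ for the pullback of a line, and $C$ also for the strict transform of the cubic. Thus $C\cdot H=3$ and $C^2=9-m$. A summand with $|u|=e$ is $\HH^1(X,aC+bH)$, where
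\[
a=3k-e\qquad\text{and}\qquad b=k(m-9)+2e .
\]
For $1\le j\le a$, consider the exact sequence
\[
0\to\calO_X((j-1)C+bH)\to\calO_X(jC+bH)\to\calO_C(jC+bH)\to0 .
\]
The line bundle on the right has degree
\[
j(9-m)+3b=(a-j)(m-9)+e(m-3)\ \ge\ 0 .
\]
This degree is zero only if $e=0$ and either $j=a$ or $m=9$. In the first case the line bundle is $\lambda_\bp^k$. In the second, its cube is $\lambda_\bp^j$.

If $\lambda_\bp$ is not torsion, all these line bundles have vanishing $\HH^1$. Since $\HH^1(X,bH)=0$, induction on $j$ shows that every summand is zero.

Conversely, suppose that $\lambda_\bp^k$ is trivial, and take $e=0$ and $j=a$. We have $\HH^2(X,(a-1)C+bH)=0$, because the divisor is effective and $X$ is rational. So $\HH^1(X,aC+bH)$ surjects onto $\HH^1(C,\calO_C)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
Let $Z_k$ be the support of $\calM(\calO(mk),(3k,\dots,3k))$, and let $T=\Conf_m(C)$. By Proposition~\ref{prop_cubic} and Nakayama's lemma, $T\cap\bigcup_kZ_k$ is the set where $\lambda_\bp$ is torsion. For any fixed $p_2,\dots,p_m$, this condition holds for a countably infinite set of points $p_1$. The set is therefore dense in $T$, and is not all of $T$.

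By Lemma~\ref{lem_dense}, the $Z_k$ have infinitely many distinct irreducible components. Their generic points are associated points of the corresponding sheaves, so $\Ass_A\HH^2_\frakM(\Rees(I))$ is infinite by Remark~\ref{rem_translate}. For a module over a Noetherian $A$-algebra, every associated prime in $A$ is the contraction of an associated prime in the algebra. This gives the assertions over $R$ and $\Rees(I)$.
\end{proof}

\end{document}
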